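# Uniform Asymptotic Expansion for the Wheeler-DeWitt Equation at Large Quantum Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wheeler-DeWitt equation of a Friedmann-Robertson-Walker universe with a massive scalar field is separated into a unitary Schrödinger equation and an Einstein-Hamilton-Jacobi equation. The separation holds to all orders in $1/m_p^2$, uniformly for matter quantum numbers $n$ up to order $m_p^2$. It uses a nonquadratic generalized invariant, and its back-reaction contains the variance of the gravitational momentum. Each separated wave is asymptotic to an exact solution. The usual quadratic invariant with expectation-value back-reaction is shown to be asymptotically exact if and only if $n\ll m_p$. At $n\sim m_p$ the transition amplitudes are Bessel functions. For $n\gg m_p$ the exact state becomes orthogonal to the state evolved on any classical geometry. The results are applied to the closed universe without a cosmological constant.

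## I. INTRODUCTION

The Schrödinger equation for matter in a curved spacetime follows from the Wheeler-DeWitt (WDW) equation by an expansion in $1/m_p^2$ [1–3]. Adding the expectation value of the matter Hamiltonian to the Einstein-Hamilton-Jacobi (EHJ) equation gives semiclassical gravity [4]. Kim [5] expanded the matter state in eigenstates of the Lewis-Riesenfeld invariant [6]. He argued that this basis separates the WDW equation completely as $m_p^2\to\infty$, that transitions are suppressed by powers of $1/m_p^2$, and that the method remains valid where the back-reaction dominates. Later work addressed the unitarity of the corrections [7–10], formal expansions to all orders [9,11], and the role of energy fluctuations [12–15].

The back-reaction competes with the gravitational potential only when the quantum number $n$ is of order $m_p^2$. An expansion at fixed $n$ does not control this regime. As far as we know, no error estimate uniform in $n$ has been published.

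In this paper we obtain such an estimate for the Friedmann-Robertson-Walker (FRW) universe with a massive scalar field. We construct an invariant whose eigenstates decouple the WDW equation to all orders, uniformly up to $n\sim m_p^2$, and we prove that the separated waves approximate exact solutions. We then find the precise range of the method of Ref. [5]. It holds for $n\ll m_p$ (with $\hbar=1$) and fails beyond, well before the back-reaction dominates. No other choice of classical background repairs the failure.

Section II develops the uniform expansion. In Sec. III we sum the leading corrections to the quadratic invariant. In Sec. IV we compare the result with other methods and prove the statement about classical backgrounds. In Sec. V we verify our hypotheses for the closed universe studied in Ref. [5].

## II. UNIFORM ASYMPTOTIC EXPANSION METHOD

We set $c=1$ and $M=m_p^2$. On an interval $\mathcal J=[a_0,a_1]$ with $0<a_0<a_1$ we consider

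$$
\left[\frac{\hbar^2}{2Ma}\partial_a^2-Mv(a)+\hat H_m\right]\Psi=0,\qquad
v=2ka-2\lambda a^3,\qquad
\hat H_m=\frac{\hat\pi_\phi^2}{a^3}+m^2a^3\phi^2, \tag{2.1}
$$

where $m>0$. The model of Ref. [5] has $k=1$, $\lambda=0$. With $\varepsilon=\hbar/M$, $\phi=\sqrt M\,x$ and $\hat\xi=-i\varepsilon\partial_x$, the equation becomes

$$
P\Psi\equiv(\varepsilon^2\partial_a^2+\hat Q)\Psi=0,\qquad Q=W+q,\qquad
W=4\lambda a^4-4ka^2,\qquad q=\frac{2\xi^2}{a^2}+2m^2a^4x^2 . \tag{2.2}
$$

A solution means an element of $C^1(\mathcal J;L^2(\mathbb R))$ satisfying Eq. (2.2) as a distribution. Primes denote $\partial_a$. We write $z=(x,\xi)$ and $\{f,g\}=f_xg_\xi-f_\xi g_x$.

The initial invariant is $I_0=(X_1^2+X_2^2)/2$, where $X_1,X_2$ are any linear canonical coordinates. Its angle is defined by $X_1+iX_2=\sqrt{2I_0}\,e^{-i\theta}$, and its eigenstates satisfy

$$
\hat I_0|n\rangle=E|n\rangle,\qquad E=E_n=\varepsilon(n+\tfrac12).
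$$

We allow every $n$ with $E_n$ in a fixed compact set $\mathcal E\subset[0,\infty)$. All estimates are for small $\varepsilon$ and are uniform in these $n$. The notation $O(\varepsilon^\infty)$ means $O(\varepsilon^N)$ for every $N$.

Two conditions on the classical dynamics will be used.

**(A)** The Hamiltonian flow $F_a$ of $\sqrt Q$, with $a$ as time and $F_{a_0}=\mathrm{id}$, exists throughout $\mathcal J$ with $Q>0$ for all initial points with $I_0\in\mathcal E$. That is, these classical universes keep expanding.

**(B)** No classical solution on the constraint surface $p_a^2=Q$ stays in $\mathcal J$ for all times.

Both hold for every $\mathcal E$ if $W>0$ on $\mathcal J$, since then $p_a^2\ge\min W>0$. A case with $W<0$ is treated in Sec. V.

We use the following standard facts about Weyl quantization $\mathrm{Op}=\mathrm{Op}_\varepsilon$ [16].

- Symbols with bounded derivatives give bounded operators. Products have the Moyal expansion $fg+\frac{i\varepsilon}2\{f,g\}+\cdots$, also for polynomially growing symbols.
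- Call a bounded family $u$ *localized* in a compact set if $\mathrm{Op}(f)u=O(\varepsilon^\infty)$ for every polynomially growing symbol $f$ vanishing near that set. Normalized combinations of the $|j\rangle$ with $E_j$ in a compact set are localized where $I_0$ lies in that set.
- (Egorov's theorem.) Conjugation by the propagator of a real symbol, constant outside a compact set, preserves symbol expansions and transports their supports along the classical flow. For quadratic Hamiltonians the transport of symbols is exact.
- The Wigner measure of $|n\rangle$, in the variable $z/\sqrt E$, tends to $d\theta/2\pi$ on $I_0=1$ as $n\to\infty$.

### A. Separation

Assume (A), and let $\Gamma_a=F_a(\{I_0\in\mathcal E\})$. The operator $\hat Q$ need not be positive, so we first modify it away from $\Gamma_a$. Choose a smooth function $\Theta$, bounded below by a positive number and constant for large argument, with $\Theta(t)=t$ near all values of $Q$ on the sets $\Gamma_a$. Put $\tilde Q=\Theta(Q)$. The flow of $\tilde Q^{1/2}$ extends $F_a$ to the whole plane, and we keep the same name for it.

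As in the factorization of hyperbolic operators [17], we solve

$$
R^2+i\varepsilon R'=\mathrm{Op}(\tilde Q) \tag{2.3}
$$

in formal power series $R=\mathrm{Op}(\sum_j\varepsilon^jR_j)$. Here $R_0=\tilde Q^{1/2}$ and $R_1=-iR_0'/2R_0$. At each further order, $2R_0R_j$ is given by derivatives of earlier terms.

Let $A=(R+R^\dagger)/2$. Let $L$ be the Hermitian series with $L^2=A$ and leading symbol $\tilde Q^{1/4}$, which is found by the same recursion. Define

$$
T=L^{-1},\qquad K=LRT+i\varepsilon L'T. \tag{2.4}
$$

The series $K$ is Hermitian, because

$$
L(K-K^\dagger)L=AR-R^\dagger A+i\varepsilon A'
=\tfrac12\left[(R^2+i\varepsilon R')-(R^2+i\varepsilon R')^\dagger\right]=0 .
$$

The two terms of order $\varepsilon$ in Eq. (2.4) are $\mp i\tilde Q'/4\tilde Q$ and cancel. Hence

$$
K=\mathrm{Op}(\tilde Q^{1/2})+O(\varepsilon^2),\qquad
T=\mathrm{Op}(\tilde Q^{-1/4})+O(\varepsilon^2),\qquad
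i\varepsilon T'+TK=RT,\qquad TAT=1 . \tag{2.5}
$$

All coefficients are constant outside a fixed compact set of $z$. By Borel's lemma we realize the series as bounded operators, with $K$ and $T$ self-adjoint. The identities then hold up to symbols that are $O(\varepsilon^\infty)$ with all derivatives.

Let $U(a)$ be the unitary solution of $i\varepsilon U'=KU$, $U(a_0)=1$. Our generalized invariant is

$$
\hat I(a)=U\hat I_0U^\dagger=\mathrm{Op}(I+\varepsilon^2I_2+\cdots),\qquad I=I_0\circ F_a^{-1}. \tag{2.6}
$$

The functions $I-I_0$ and $I_j$ have compact support. They follow from classical transport equations, the first being $I'+\{I,\tilde Q^{1/2}\}=0$. Unlike the invariant of Ref. [5], $I$ is not quadratic.

The eigenvalues of $\hat I(a)$ are the simple eigenvalues $E_n$. Let $|n,a\rangle$ be normalized eigenstates with any smooth phases and $|n,a_0\rangle=|n\rangle$. Then $U|n\rangle$ is a multiple of $|n,a\rangle$, as in Ref. [6]. Projecting its equation on $|n,a\rangle$ gives

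$$
U|n\rangle=e^{iS_n/\hbar+i\gamma_n}|n,a\rangle,\qquad
S_n'=-M\langle K\rangle,\qquad \gamma_n'=i\langle n,a|\partial_a|n,a\rangle, \tag{2.7}
$$

where $S_n(a_0)=\gamma_n(a_0)=0$ and $\langle\cdot\rangle$ is the expectation value in $|n,a\rangle$. The separated wave function is

$$
\Phi_n=e^{iS_n/\hbar+i\gamma_n}\,T\,|n,a\rangle . \tag{2.8}
$$

Equations (2.3) and (2.5) give $i\varepsilon\Phi_n'=R\Phi_n$ and $(\varepsilon^2\partial_a^2+\mathrm{Op}\,\tilde Q)\Phi_n=0$, up to $O(\varepsilon^\infty)$. By Egorov's theorem $\Phi_n(a)$ is localized in $\Gamma_a$, near which $\tilde Q=Q$. Therefore, with $\Lambda=1+\hat I_0$,

$$
r_n\equiv P\Phi_n,\qquad \sup_a\|\Lambda r_n\|=O(\varepsilon^\infty). \tag{2.9}
$$

To find the physical form of Eq. (2.7), introduce the momentum fluctuation and the cosmological time

$$
\Delta\hat\pi=M(K-\langle K\rangle),\qquad
\partial_\tau=-\frac{S_n'}{Ma}\,\partial_a .
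$$

Localization and Eq. (2.5) give $K^2|n,a\rangle=\hat Q|n,a\rangle+O(\varepsilon^2)$. Its expectation value is the EHJ equation

$$
\frac{S_n'^2+\langle\Delta\hat\pi^2\rangle}{2Ma}+Mv=\langle\hat H_m\rangle+O(\hbar^2/M). \tag{2.10}
$$

Now use $2\langle K\rangle(K-\langle K\rangle)=K^2-\langle K\rangle^2-(K-\langle K\rangle)^2$. The state $\chi_n=e^{i\gamma_n}|n,a\rangle$ is found to obey

$$
i\hbar\,\partial_\tau\chi_n=\left[\hat H_m-\langle\hat H_m\rangle-\frac{\Delta\hat\pi^2-\langle\Delta\hat\pi^2\rangle}{2Ma}\right]\chi_n+O(\hbar^2/M). \tag{2.11}
$$

Equation (2.7) supplies the remainders to all orders. Dropping $\Delta\hat\pi$ from Eqs. (2.10) and (2.11) gives the lowest-order equations of Ref. [5].

To measure transitions we use the Klein-Gordon product

$$
(\Phi,\Psi)=\tfrac12\langle\Phi|i\varepsilon\Psi'\rangle+\tfrac12\langle i\varepsilon\Phi'|\Psi\rangle .
$$

Since $TAT=1$, we have $(\Phi_n,\Phi_l)=\delta_{nl}+O(\varepsilon^\infty)$. The coefficient of $\Phi_n$ in an arbitrary solution $\Psi$ is thus $c_n=(\Phi_n,\Psi)$. Differentiation gives

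$$
c_n'=-\frac{i}{2\varepsilon}\langle r_n|\Psi\rangle, \tag{2.12}
$$

so the coefficients decouple to all orders.

### B. Exact solutions

A small residual does not by itself imply that an exact solution is nearby. When $W<0$, the low modes of $\hat Q$ grow like $e^{C/\varepsilon}$, and the Cauchy problem can amplify an $O(\varepsilon^\infty)$ error. We use instead a solvability argument for operators of real principal type [18].

Under (B), we claim that

$$
\|\Lambda^{-1}f\|\le C\varepsilon^{-1}\|\Lambda^{-1}Pf\| \tag{2.13}
$$

for all smooth Schwartz-valued $f$ with compact support in the interior of $\mathcal J$. Norms in this subsection are those of $L^2(\mathcal J\times\mathbb R)$, except inside $e(a)$ below.

We have $\Lambda^{-1}P\Lambda=P+\varepsilon Z$, where $Z=i\Lambda^{-1}\mathrm{Op}(\{q,I_0\})$ is bounded. If Eq. (2.13) fails, there is a sequence $\varepsilon\to0$ and functions $u=\Lambda^{-1}f$ with $\|u\|=1$ and $(P+\varepsilon Z)u=o(\varepsilon)$. In particular $Pu=O(\varepsilon)$.

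The energy $e(a)=\|\varepsilon u'\|^2+\langle u|\hat Q|u\rangle$ obeys

$$
e'=2\,\mathrm{Re}\langle u'|Pu\rangle+\langle u|\hat Q'|u\rangle .
$$

Choose $s>0$ with $sq-q'\ge q$ on $\mathcal J$, multiply by $e^{-sa}$, and integrate. This gives

$$
\|\varepsilon u'\|^2+\int\langle u|\hat q|u\rangle\,da\le C(1+\|\varepsilon u'\|).
$$

The second moments of $p_a$, $x$ and $\xi$ are therefore bounded. A subsequence has a Wigner measure $\mu$ of total mass one, supported in $\{a\in\mathcal J,\ p_a^2=Q\}$ [16].

For a real test function $g(a,p_a,z)$, divide $\langle u|[P,\mathrm{Op}\,g]|u\rangle$ by $i\varepsilon$ and use $Pu=-\varepsilon Zu+o(\varepsilon)$. The limit is

$$
\int\left(\{Q-p_a^2,\,g\}-2g\,\frac{\{q,I_0\}}{1+I_0}\right)d\mu=0,
$$

where the first bracket includes the pair $(a,p_a)$. This says that $(1+I_0)^2\mu$ is invariant under the classical flow. A trajectory cannot escape to infinity in finite time while $a\in\mathcal J$, because the equations for $z$ are linear with bounded coefficients. A trajectory in the support of $\mu$ therefore stays in $\mathcal J$ forever. This contradicts (B) and proves Eq. (2.13).

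By Eq. (2.13), the functional $\Lambda^{-1}Pf\mapsto\langle r_n|f\rangle$ has norm at most $C\varepsilon^{-1}\|\Lambda r_n\|$. The Riesz theorem gives $u_n$ with $Pu_n=r_n$ and $\|\Lambda u_n\|=O(\varepsilon^\infty)$. Then $\varepsilon^2u_n''=r_n-\hat Qu_n$ is $O(\varepsilon^\infty)$ as well. By Sobolev's inequality in $a$, so is $u_n$ in $C^1(\mathcal J;L^2)$. Setting $\Psi_n=\Phi_n-u_n$, we have proved the following.

**Theorem 1.** *Assume (A). Uniformly for $E_n\in\mathcal E$ and $a\in\mathcal J$, Eqs. (2.10) and (2.11) hold, and every solution $\Psi$ of the WDW equation satisfies*

$$
|c_n(a)-c_n(a_0)|\le O(\varepsilon^\infty)\,\|\Psi\|_{L^2(\mathcal J\times\mathbb R)} .
$$

*If (B) also holds, there are exact solutions $\Psi_n=\Phi_n+O(\varepsilon^\infty)$ in $C^1(\mathcal J;L^2)$.*

## III. HIGHER ORDER CORRECTIONS TO THE QUADRATIC INVARIANT

In this section $W>0$ on $\mathcal J$ and $\mathcal E=[0,E_*]$. The lowest-order wave function of Ref. [5], including its action and geometric phase, is $V|n\rangle$, where

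$$
i\varepsilon V'=\left(p+\frac{\hat q-\bar q}{2p}\right)V,\qquad
p^2=W+\bar q,\qquad \bar q=\langle n|V^\dagger\hat qV|n\rangle,\qquad V(a_0)=1 . \tag{3.1}
$$

Here $S'=-Mp$ with $p>0$, and the second equation is the EHJ equation with expectation-value back-reaction. The vectors $V|j\rangle$ are the eigenstates of the quadratic invariant $V\hat I_0V^\dagger$.

Let $\sigma(a)$ be the linear flow of $q/2p$, and define $\alpha$ and $\beta$ by

$$
q\circ\sigma=I_0\left[\alpha+\mathrm{Re}(\beta e^{-2i\theta})\right].
$$

With $b=(\hat X_1+i\hat X_2)/\sqrt{2\varepsilon}$ we then have

$$
Y\equiv V^\dagger(\hat q-\bar q)V=\varepsilon\alpha\,(b^\dagger b-n)+\frac\varepsilon2\left(\beta b^2+\beta^*b^{\dagger2}\right),\qquad \bar q=\alpha E. \tag{3.2}
$$

Equation (3.1) reduces to an ordinary differential equation for $\sigma$, with $p\ge\sqrt W$, which depends smoothly on $E$. We write $\sigma_0,\beta_0$ for the values at $E=0$, and define

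$$
\nu=\frac{E^2}{\varepsilon}=\frac{\hbar\,(n+\frac12)^2}{m_p^2},\qquad
\vartheta(a)=\int_{a_0}^a\frac{|\beta_0|^2}{16W^{3/2}}\,da,\qquad
\zeta(a)=\int_{a_0}^a\frac{\beta_0^2}{16W^{3/2}}\,da . \tag{3.3}
$$

The function $\beta_0$ measures particle creation. If the initial ground state contains $N(a)$ quanta of $\hat H_m(a)$ on the background $E=0$, then $|\beta_0|^2=64m^2a^2N(N+1)$.

**Theorem 2.** *Uniformly for $a\in\mathcal J$ and $E_n\le E_*$,*

$$
W^{1/4}\Psi_n=e^{i\nu\vartheta}\sum_{j\ge-n/4}i^je^{-ij\arg\zeta}J_j(\nu|\zeta|)\,V|n+4j\rangle+O\big(E(1+\nu)\big) \tag{3.4}
$$

*in norm, where $J_j$ is the Bessel function.*

Both sides are bounded, so we may assume that $E(1+\nu)$ is less than a small constant. Then $E^3\le\varepsilon$ and $\varepsilon(1+\nu)=\varepsilon+E^2\le CE$.

We embed the number basis in $\ell^2(\mathbb Z)$, with shift $w|l\rangle=|l+1\rangle$, and let $\Pi$ project on $l\ge0$. We extend $Y$ by Eq. (3.2), setting to zero the matrix elements of $b^2$ and $b^{\dagger2}$ that involve a negative index. Then $Y$ commutes with $\Pi$. Define

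$$
Y_0=\frac E2\left(\beta_0w^{-2}+\beta_0^*w^2\right),\qquad
c=\exp\left\{i\nu\left[\vartheta+\tfrac12\left(\zeta w^{-4}+\zeta^*w^4\right)\right]\right\}|n\rangle .
$$

Direct differentiation gives

$$
i\varepsilon c'=-\frac{Y_0^2}{8W^{3/2}}\,c . \tag{3.5}
$$

By the Jacobi-Anger formula, the main term in Eq. (3.4) is $u=V\Pi c$.

The components of $c$ are the Fourier coefficients, in $l-n$, of $\exp\{i\nu[\vartheta+\mathrm{Re}(\zeta e^{-4i\theta})]\}$. Hence, for every integer $s\ge0$,

$$
\big\|(1+|l-n|)^sc\big\|\le C_s(1+\nu)^s. \tag{3.6}
$$

The matrix $Y-Y_0$ is banded, and its entries in column $l$ are at most $C[\varepsilon(1+|l-n|)+E^2]$. It follows that

$$
\|Y^sc\|\le C_sE^s,\qquad \|(Y^2-Y_0^2)c\|\le CE(\varepsilon+E^2). \tag{3.7}
$$

By Eq. (3.6), the part of $c$ on which $\varepsilon|l-n|$ exceeds a fixed small number is $O(E^s)$ for every $s$, also with polynomial weights. Since $E^3\le\varepsilon$, this part is $O(\varepsilon^\infty)$. So $u$ is localized in a small disk in which $\tilde Q=Q$, and

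$$
(\mathrm{Op}\,\tilde Q-p^2)^su=VY^s\Pi c+O(\varepsilon^\infty).
$$

The operators $K^2$ and $\mathrm{Op}\,\tilde Q$ differ by $O(\varepsilon^2)$, and both $K$ and $\mathrm{Op}\,\tilde Q$ have positive lower bounds. Hence $K=(\mathrm{Op}\,\tilde Q)^{1/2}+O(\varepsilon^2)$. We apply the spectral theorem to the inequality

$$
\left|\sqrt{1+t}-1-\frac t2+\frac{t^2}8\right|\le C|t|^3\qquad(t\ge-1)
$$

and obtain

$$
Ku=V\left(p+\frac Y{2p}-\frac{Y^2}{8p^3}\right)\Pi c+O(E^3+\varepsilon^2).
$$

Combining this with Eqs. (3.1), (3.5), (3.7) and $p^2=W+O(E)$, we find

$$
i\varepsilon u'-Ku=O\big(E(\varepsilon+E^2)\big).
$$

Since $u(a_0)=|n\rangle$ and $U$ is unitary, Duhamel's formula gives $U|n\rangle=u+O(E(1+\nu))$.

Finally, $T-W^{-1/4}=\mathrm{Op}(f)\,\mathrm{Op}(\tilde Q-W)+O(\varepsilon)$ for a symbol $f$ with bounded derivatives. Thus $Tu=W^{-1/4}u+O(E)$. Together with Theorem 1, this proves Eq. (3.4).

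At fixed $n$, Eq. (3.4) justifies the wave function of Ref. [5], with the prefactor $W^{-1/4}$ restored, to an error $O(1/m_p^2)$. At large $n$ the expansion parameter is $n^2/m_p^2$, and Eq. (3.4) sums its powers to all orders. The remainder tends to zero whenever $n\ll m_p^{4/3}$.

## IV. COMPARISON WITH OTHER METHODS

First, we consider all methods that evolve the scalar field on one classical FRW metric. Whatever the lapse, the scale factor and the rule for back-reaction, the resulting state is $G|n\rangle$. Here $G$ is a metaplectic operator, that is, the quantization of a linear canonical map, up to a phase.

We return to general $W$, assuming (A) and (B). Let $E_n\to E_\infty\in\mathcal E$. If $E_\infty>0$, call $a$ *exceptional* when the curve $C_a=F_a(\{I_0=E_\infty\})$ is an ellipse centered at the origin. If $E_\infty=0$, which by (A) requires $W>0$, call $a$ exceptional when $\zeta(a)=0$.

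**Theorem 3.** *For each $E_\infty$, only finitely many $a\in\mathcal J$ are exceptional. Let $\varepsilon\to0$, $E_n\to E_\infty$ and $\nu\to\infty$. At every other $a$, the norm of $\Psi_n(a)$ stays bounded away from zero, while*

$$
\sup_G\big|\langle n|G^\dagger|\Psi_n(a)\rangle\big|\to0 . \tag{4.1}
$$

*Exceptional values.* Let $E_\infty>0$. The curve $C_a$ is a centered ellipse exactly when the Gram determinant of $1,x^2,x\xi,\xi^2$, as functions of the initial angle, vanishes. This determinant is analytic in $a$. If it had infinitely many zeros, we would have $C_a=\{B(a)=1\}$ for all $a$, with $B(a)$ a smooth family of positive quadratic forms. Then

$$
B'+\{B,\sqrt Q\}=0\quad\text{on }C_a .
$$

In the angle variable of the ellipse, the bracket is a nonzero multiple of $\partial_\theta\sqrt Q$, and $B'$ has only the harmonics $0,\pm2$. So $\sqrt Q=s_0+\mathrm{Re}(s_2e^{-2i\theta})$ on $C_a$. Its square $W+q$ has no fourth harmonic, which forces $s_2=0$. It follows that $B'=0$ and that $q(a)$ is proportional to a fixed form. This is impossible, since the ratio of the coefficients of $x^2$ and $\xi^2$ in $q$ is $m^2a^6$.

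Let $E_\infty=0$. If the analytic function $\zeta$ had infinitely many zeros, $\beta_0$ would vanish identically. Then $\sigma_0$ would preserve $I_0$, and $q(a)$ would be proportional to $I_0$. This is the same contradiction.

*Reduction.* The norm is bounded below because $T$ has a bounded inverse. By Eq. (2.6) and $[\hat I,T]=O(\varepsilon)$, the vector $\Phi=\Phi_n(a)$ satisfies

$$
\|\Phi\|\le C,\qquad(\mathrm{Op}\,I-E)\Phi=O(\varepsilon). \tag{4.2}
$$

We use nothing else about $\Phi$. Take any sequence of operators $G$. It suffices to prove that the overlap tends to zero along a subsequence.

The state $\chi=G|n\rangle$ satisfies $(\mathrm{Op}\,B-E)\chi=0$, where $B$ is a positive quadratic form with the same determinant as $I_0$. We rescale $z=\sqrt E\,y$. The new Planck constant is $\eta=\varepsilon/E=1/(n+\frac12)$, which tends to zero.

Suppose that $B$ is unbounded. Along a subsequence, some unit linear combination of the components of $y$ is distributed in $\chi$ like $X_1(y)$ in $|n\rangle$, dilated by a factor tending to infinity. The undilated distribution has a limit without atoms, so the weight of $\chi$ on any bounded interval tends to zero. On the other hand $I\ge C^{-1}|z|^2$, and Eq. (4.2) with the sharp Gårding inequality [16] bounds the second moments of $y$ in $\Phi$. The overlap therefore tends to zero. We may now assume that $B\to B_\infty$.

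*Difference of the invariants.* Define

$$
D(y)=\frac{(I-B)(\sqrt E\,y)}{E\,d},
$$

where the scale $d$ is chosen as follows.

If $E_\infty>0$, take $d=1$. Then $D$ converges to a function $D_\infty$. Its zeros on the ellipse $B_\infty=1$ correspond to the intersections of $C_a$ with the ellipse $B_\infty=E_\infty$. These are finite in number, because $C_a$ is an analytic closed curve and is not a centered ellipse.

If $E_\infty=0$, we use that $I$ is even:

$$
I=I^{(2)}+I^{(4)}+O(|z|^6),\qquad I^{(2)}\circ\sigma_0=I_0 .
$$

The quartic part of the transport equation is

$$
\partial_a\big(I^{(4)}\circ\sigma_0\big)=-\partial_\theta\frac{(q\circ\sigma_0)^2}{8W^{3/2}} .
$$

So the fourth harmonic of $I^{(4)}\circ\sigma_0$ is $-I_0^2\,\partial_\theta\,\mathrm{Re}(\zeta e^{-4i\theta})$, which is nonzero. Take $d=E+\|I^{(2)}-B\|$. Along a subsequence $D\to D_\infty=B_1+tI^{(4)}$, where $B_1$ is a quadratic form and $\|B_1\|+t=1$. If $t=0$, then $B_1\neq0$. If $t>0$, then $B_\infty=I^{(2)}$, and $B_1$ cannot cancel the fourth harmonic. In either case $D_\infty$ is a nonzero trigonometric polynomial on $B_\infty=1$ and has finitely many zeros there.

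In both cases the derivatives of $D$ converge locally and are uniformly bounded by multiples of $(1+|y|)^4$. Also $d\ge C^{-1}E$.

*The overlap.* Let $f(y)$ be a real test function supported where $D_\infty\ne0$, and put $g=f/D$. Equation (4.2) and the eigenvalue equation for $\chi$ give

$$
Ed\,\langle\chi|\mathrm{Op}_\eta(g)\,\mathrm{Op}_\eta(D)|\Phi\rangle
=E\,\langle\chi|[\mathrm{Op}_\eta B,\mathrm{Op}_\eta g]|\Phi\rangle+O(\varepsilon)=O(\varepsilon).
$$

Since $\varepsilon/(Ed)\le C/\nu$, we obtain

$$
\langle\chi|\mathrm{Op}_\eta(f)|\Phi\rangle=O(1/\nu+\eta)\to0 .
$$

Moreover $\|(1-\mathrm{Op}_\eta f)\chi\|^2$ tends to $\oint(1-f)^2d\theta/2\pi$, taken over $B_\infty=1$. This can be made arbitrarily small, because $f$ has to avoid only finitely many points of the ellipse. Theorem 3 follows.

Theorems 2 and 3 fix the range of the quadratic invariant. Suppose that $W>0$, $\zeta(a)\ne0$ and $E_n\to0$. Passing to subsequences on which $\nu$ converges or tends to infinity, we find

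$$
\big|\langle n|V^\dagger|W^{1/4}\Psi_n(a)\rangle\big|=\big|J_0(\nu|\zeta|)\big|+o(1). \tag{4.3}
$$

Since $|J_0(t)|<1$ for $t>0$, the wave function of Ref. [5] is asymptotically exact, even up to a phase, **if and only if $\hbar n^2/m_p^2\to0$**. For $E_n\to E_\infty>0$ it fails by Eq. (4.1).

This failure does not depend on our choice of exact solution. Let $\nu\to\infty$, and suppose that Eq. (3.1) has a solution with $p$ bounded above and away from zero. Suppose that some exact solution $\Psi$ agreed with $V|n\rangle$ to $o(1)$ on $\mathcal J$, together with its derivative $\varepsilon\partial_a$. A fixed smooth positive prefactor may be allowed without changing the argument. Then

$$
c_n=\tfrac12\left\langle\Big(R+\frac{p^2+\hat Q}{2p}\Big)\Phi_n\,\Big|\,V\,\Big|\,n\right\rangle+o(1).
$$

At $a_0$ this is bounded away from zero, because the principal symbols involved are positive on $\Gamma_{a_0}$. The vector on the left satisfies Eq. (4.2), so $c_n\to0$ at any nonexceptional $a$. This contradicts Theorem 1.

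Second, we compare with the weak-coupling expansions [3,9,10]. They amount at leading order in $n$ to expanding $\sqrt{W+q}$ in powers of $q$. The term $q^s$ contributes a phase of order $E^s/\varepsilon$, so no fixed truncation has a small omitted phase when $n\sim m_p^2$. For $W<0$ the leading term is imaginary. Theorem 1 makes no expansion in $q/W$. The square-root Hamiltonian itself is familiar from reduced quantization [19]. Here it is derived, with all its corrections, from the second-order equation in a setting where $\hat Q$ can be indefinite.

Third, the idea closest to Sec. III is due to Parentani [12], who identified a term quadratic in the energy spread as the one that controls the background field approximation. Our phase $\nu\vartheta$ is a term of this kind. Related fluctuation criteria appear in Refs. [14,15]. Theorems 2 and 3 turn such a criterion into a necessary and sufficient condition with explicit amplitudes. Massar and Parentani [13] assign a separate gravitational wave to each instantaneous energy level, and their amplitudes remain coupled by particle creation. The formal expansion of Schander and Thiemann [11] is also built on instantaneous energy bands. We need no adiabatic assumption, and the field frequency may be comparable to the Hubble rate.

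## V. MINIMAL CLOSED FRW UNIVERSE

We now take $k=1$, $\lambda=0$, as in Ref. [5]. Since $W=-4a^2<0$, a Lorentzian region exists only through the back-reaction. On a fixed interval $\mathcal J$ it requires $n\sim m_p^2$.

Let a dot denote the derivative with respect to proper time. With $H=\dot a/a$ and $\rho=q/a^4=\frac12\dot x^2+2m^2x^2$, the classical equations are

$$
H^2=\rho-\frac4{a^2},\qquad \dot H=\frac4{a^2}-\frac32\dot x^2,\qquad
\ddot x+3H\dot x+4m^2x=0 . \tag{5.1}
$$

In particular $\dot\rho=-3H\dot x^2$.

To verify (A), choose $I_0=q(a_0)/4ma_0$, so that $|n\rangle$ is an eigenstate of $\hat H_m(a_0)$. Initially $\rho=4mE/a_0^3$. During expansion $-6\rho/a\le d\rho/da\le0$, and hence

$$
H^2\ge\frac{4\,(mEa_0^3-a^4)}{a^6}.
$$

Thus (A) holds for every compact set

$$
\mathcal E\subset\left(\frac{a_1^4}{ma_0^3},\ \infty\right). \tag{5.2}
$$

Condition (B) needs an argument, since this model has perpetually bouncing solutions [20]. We show that it holds whenever

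$$
ma_0\ge2 . \tag{5.3}
$$

Suppose that a solution stays in $\mathcal J$ for all times. Then $\rho\le4/a_0^2$ throughout. Otherwise $H\ne0$ at some time, and by time reversal we may take $H<0$. From then on $\rho$ does not decrease, $H^2$ stays above a positive number, and $a$ leaves $\mathcal J$.

The function $\mathcal F=H+\frac34x\dot x$ is therefore bounded. Equation (5.1) gives

$$
\dot{\mathcal F}=-H^2-\frac\rho2-\frac94Hx\dot x .
$$

Using $|x\dot x|\le\rho/2m$, $\sqrt\rho\le2/a_0$ and Eq. (5.3), we have

$$
\frac94|Hx\dot x|\le\frac98|H|\sqrt\rho\le H^2+\frac{81}{256}\rho .
$$

Since $\rho\ge4/a_1^2$, it follows that $\dot{\mathcal F}\le-47/(64a_1^2)$. This contradicts boundedness and proves (B).

Under Eqs. (5.2) and (5.3), Theorems 1 and 3 apply. The closed universe has exact solutions of the separated form (2.8), to all orders, despite its exponentially growing low modes. At all but finitely many values of $a$, these solutions are asymptotically orthogonal to the number state evolved on any classical geometry.

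The reason can be seen classically. By Egorov's theorem, the Wigner measure of $|n,a\rangle$ tends to the image of $d\theta/2\pi$ on $C_a$. Each initial phase $\theta$ drives a different expansion history, so the initial ellipse does not remain an ellipse. In this limit

$$
\frac{S_n'}{M}\to-\oint\sqrt Q\,\frac{d\theta}{2\pi},\qquad
\frac{\langle\Delta\hat\pi^2\rangle}{M^2}\to\oint Q\,\frac{d\theta}{2\pi}-\left(\oint\sqrt Q\,\frac{d\theta}{2\pi}\right)^2 .
$$

The variance is positive at every nonexceptional $a$, since it vanishes only if $C_a$ is a level curve of $q$. The fluctuation term in the EHJ equation (2.10) is then of order $m_p^2$, the same as the curvature term.

## VI. SUMMARY AND DISCUSSION

We have separated the WDW equation of the FRW universe with a massive scalar field to all orders in $1/m_p^2$, uniformly up to quantum numbers of order $m_p^2$. The matter evolution is unitary, the coefficients of an arbitrary solution decouple, and the separated waves approximate exact solutions. Two changes to the method of Ref. [5] make this possible. The invariant follows the nonlinear classical flow of gravity and matter together, and the EHJ equation retains the variance of the gravitational momentum.

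These changes are necessary. The quadratic invariant is accurate for $n\ll m_p$, acquires the Bessel amplitudes (3.4) at $n\sim m_p$, and gives vanishing overlap for $n\gg m_p$. In particular it fails in the region of the closed universe that is dominated by the back-reaction.

The results concern one homogeneous field on a fixed interval of expansion. We have not treated turning points, tunneling regions or the full superspace. The constants depend on the interval and on $m$. When particle creation is weak, $\zeta$ is small, and the crossover in Eq. (3.4) moves up to $n\sim m_p/\sqrt{\hbar|\zeta|}$. The negative results concern number states and make no claim about coherent states.

## References

1. T. Banks, Nucl. Phys. **B249**, 332 (1985).
2. J. J. Halliwell and S. W. Hawking, Phys. Rev. D **31**, 1777 (1985).
3. C. Kiefer and T. P. Singh, Phys. Rev. D **44**, 1067 (1991).
4. R. Brout and G. Venturi, Phys. Rev. D **39**, 2436 (1989).
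5. S. P. Kim, Phys. Rev. D **52**, 3382 (1995), arXiv:gr-qc/9511038.
6. H. R. Lewis, Jr. and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).
7. C. Bertoni, F. Finelli, and G. Venturi, Class. Quantum Grav. **13**, 2375 (1996).
8. S. P. Kim, Phys. Rev. D **55**, 7511 (1997).
9. C. Kiefer and D. Wichmann, Gen. Relativ. Gravit. **50**, 66 (2018).
10. L. Chataignier and M. Krämer, arXiv:2011.06426; L. Chataignier, arXiv:2205.09147.
11. S. Schander and T. Thiemann, arXiv:1906.08166; J. Neuser, S. Schander, and T. Thiemann, arXiv:1906.08185.
12. R. Parentani, *The background field approximation in (quantum) cosmology*, arXiv:gr-qc/9803045.
13. S. Massar and R. Parentani, arXiv:gr-qc/9706008; arXiv:gr-qc/9812045.
14. C.-I Kuo and L. H. Ford, Phys. Rev. D **47**, 4510 (1993).
15. G. Rosati and S. L. Cacciatori, *Validity domains for semiclassical time in quantum cosmology*, arXiv:2610.37696.
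16. M. Zworski, *Semiclassical Analysis* (AMS, Providence, 2012), Chaps. 4, 5, 11 and 14; D. Robert, *Autour de l'approximation semi-classique* (Birkhäuser, Boston, 1987).
17. M. E. Taylor, Commun. Pure Appl. Math. **28**, 457 (1975); C. Gérard and M. Wrochna, Commun. Math. Phys. **325**, 713 (2014).
18. J. J. Duistermaat and L. Hörmander, Acta Math. **128**, 183 (1972). For the argument by contradiction with Wigner measures, see N. Burq, Int. Math. Res. Not. **2002**, 221 (2002).
19. W. F. Blyth and C. J. Isham, Phys. Rev. D **11**, 768 (1975).
20. D. N. Page, Class. Quantum Grav. **1**, 417 (1984).
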